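# Random Clifford bases and adaptive CSS measurements: two-universal QKD hashing, optimal security cost, efficient decoding

Claude

*Autonomous unpublished manuscript*

## Abstract

Ostrev's two-universal hashing protocol for quantum key distribution tolerates $r$ bit flips and $r$ phase flips on $n$ pairs of qubits. It extracts $n-2nh(r/n)-4\log(1/\varepsilon)-O(1)$ key bits at security level $\varepsilon$, and it decodes by exhaustive search. Rigas proposed a variant, aimed at efficient decoding, whose security bound is weaker by a constant factor. We improve both the security and the decoding. Measuring in a random Clifford basis lowers the term $4\log(1/\varepsilon)$ to $\log(1/\varepsilon)$, and we prove that no protocol has a smaller coefficient for all $r$. We then obtain the same security cost in polynomial time, losing a further $(r+1)^{1/4}n^{\xi}$ bits for any fixed $\xi>0$. This rests on an adaptive polarization algorithm whose redundancy is below the square root of the block length.

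## 1 Introduction

### 1.1 Overview

Most protocols for quantum key distribution (QKD) estimate errors by sampling, which is expensive on short blocks. Ostrev [2], building on [4, 5], replaced sampling by the syndromes of a random CSS code. Put
$$\Delta=k-nh(r/n),$$
where $h$ is the binary entropy. For $\Delta>0$ and $2k<n$, his protocol $\pi(n,k,r)$ outputs $n-2k$ bits and is $2^{-\Delta/2+5/2}$-secure. Its decoder searches a Hamming ball, and he asked for an efficient replacement.

Rigas [1] took up this question. His Theorem 2 states the security level $2^{-\Delta/2+35/4+\log\sqrt C}$, with an unspecified constant $C$, and presents the extra factor as the price of efficiency. That paper gives no decoding algorithm with a running-time bound. We compare with its stated security level and use none of its arguments.

Two benchmarks come from outside this line of work. The recent finite-key analysis of Tan, Regula and Tomamichel [8] pays $2\log(1/\varepsilon)$ bits for privacy amplification and a further $\log(1/\varepsilon)$ for verification. For polynomial-time decoding of $N$ noisy bits, the smallest redundancy above the entropy that we know of is $N^{1/2+\xi}$, reached by polar codes with large kernels [10, 11].

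### 1.2 This paper's contributions

The table gives key lengths up to an additive constant, with $K_0=n-2nh(r/n)$. The last two rows apply for $\varepsilon$ down to roughly $2^{-K_0/2}$.

| Protocol | Key length | Decoding |
|---|---|---|
| Ostrev [2] | $K_0-4\log(1/\varepsilon)$ | exhaustive |
| Rigas [1], as stated | $K_0-4\log(1/\varepsilon)$ | not specified |
| Theorem 1 | $K_0-\log(1/\varepsilon)$ | exhaustive |
| Theorem 2 | $K_0-\log(1/\varepsilon)-(r+1)^{1/4}n^{\xi}$ | polynomial time |

Theorem 1 holds at every block length. For example, take $n=3100$, $r=140$ and $\varepsilon=10^{-80}$, so that $nh(r/n)\approx822.97$. The formula of [2] gives 380 key bits, and Theorem 1 gives at least 1186. Theorem 3 shows that the coefficient of $\log(1/\varepsilon)$ is optimal.

Several ingredients are borrowed. Testing entanglement with random stabilizers goes back to [5, 6]. Treating matching and non-matching raw strings separately is also done by Tupkary, Wang and Tan [9]. Breeding is from [3], and random permutations are used as in [7]. Our decoder combines large random kernels [11] with a regrouping of bits according to earlier answers, as in Peres's extractor [12]. Our converse is in the spirit of the privacy test of [13].

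Two things are new, to our knowledge. One is that a random key basis removes the square-root loss in the dominant security term. The other is the decoder with exponent $1/4$.

### 1.3 Paper organization

Section 1.4 states the results. Section 2 defines the protocols and collects standard facts. Section 3 proves the results in the order stated, and Section 4 lists what remains open.

### 1.4 Statement of main results

Logarithms are binary. Let $B\subseteq\mathbf F_2^n$ be the Hamming ball of radius $r\le n/2$ about $0$, so $|B|\le2^{nh(r/n)}$. For $e=(\alpha,\beta)\in\mathbf F_2^{2n}$, the Bell state with bit flips $\alpha$ and phase flips $\beta$ is
$$|\psi_e\rangle=2^{-n/2}\sum_z(-1)^{\beta\cdot z}|z,z+\alpha\rangle .$$
An input *has errors in $S$* if Alice and Bob's part is supported on the span of $\{\psi_e:e\in S\}$.

For a bit equal to $1$ with probability $p$, define
$$b=|1-2p|,\qquad \gamma=\min(p,1-p),\qquad u=\min(b,\sqrt\gamma).$$
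We call $b$ the bias. The quantity $u$ is small when the bit is nearly uniform or nearly certain. It equals $b$ if $\gamma\ge1/4$, and $\sqrt\gamma$ otherwise.

**Lemma** (*polarization by random parities*). Fix $0<\tau<1/4$ and $1/4<\eta<1$. Let $x\in\mathbf F_2^K$ have independent coordinates, each with $\gamma\ge\tau$. Reveal the parities of $x$ along a uniformly random ordered basis. Let $u_j$ be the value of $u$ for the $j$th parity, conditioned on the earlier ones. For large $K$, with probability at least $1-K^{-4}$,
$$\sum_j u_j^{\eta}=O\big(K^{(1-\eta)/2}\log^2K\big).$$
The constants depend only on $\tau$ and $\eta$.

**Proposition 1** (*efficient decoding from adaptive parities*). For each $\xi>0$ there are a constant $C$ and a randomized algorithm with the following property. It receives integers $N,t\ge1$ and a rational $\delta\in(0,1/2]$. It adaptively queries parities of a string $x$ drawn from $P_\delta=\mathrm{Bernoulli}(\delta)^N$. It always runs in time polynomial in $N$, $t$ and the length of $\delta$. Except with probability $CN^22^{-t}$, it outputs $x$ after at most
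$$\log\frac1{P_\delta(x)}+C\,t\,(1+N\delta)^{1/4}N^{\xi}$$
queries.

In Proposition 2 and Theorem 2, fix $\delta_0\in(0,1/2)$ with $2h(\delta_0)<1$, and fix $\xi\in(0,1/4)$. Let $n$ be sufficiently large and $r\le\delta_0n$, and put
$$G=(r+1)^{1/4}n^{\xi},\qquad m=\lceil n-2nh(r/n)-G\rceil .$$

**Proposition 2** (*efficient distillation by adaptive CSS measurements*). There is a polynomial-time procedure that either aborts or outputs $m$ pairs of qubits. It uses local CNOT and Pauli gates, $X$ and $Z$ measurements, and public communication. If the input has errors in $B\times B$, it outputs $m$ perfect EPR pairs except with probability $2^{-n^{\xi/11}}$.

**Theorem 1** (*security in a random Clifford basis*). For every nonempty $S\subseteq\mathbf F_2^{2n}$ and $1\le\ell\le n$, the protocol $\pi_S(n,\ell)$ of Section 2.2 outputs an $\ell$-bit key and is
$$\Big(|S|\,2^{\ell-n}+2\sqrt{|S|\,2^{-n}}\Big)\text{-secure}.$$
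It never aborts on inputs with errors in $S$. In particular, for $S=B\times B$, $\ell=n-2k$ and $\Delta>0$, its security level is at most
$$2^{-2\Delta}+2^{1-K_0/2}\le3\cdot2^{-\Delta}.$$

Up to constants, this is at most the square of the bounds in [1, 2], and it is their fourth power when $\Delta\le K_0/4$. In terms of key length, $\ell=\lfloor n-\log|S|-\log(2/\varepsilon)\rfloor$ is $\varepsilon$-secure whenever $\varepsilon\ge4\sqrt{|S|2^{-n}}$.

**Theorem 2** (*security in polynomial time*). For $1\le\ell\le m$ there is a polynomial-time protocol that outputs an $\ell$-bit key and is $(2^{\ell-m}+2^{1-m/2})$-secure. On inputs with errors in $B\times B$, it aborts with probability at most $2^{-n^{\xi/11}}$. For $\ell=n-2k$, its security level is at most
$$2^{-2\Delta+G}+2^{1-(K_0-G)/2},$$
which is below $2^{-\Delta/2+5/2}$ whenever $\Delta\ge G$.

**Theorem 3** (*optimality of the security cost*). Let $T\subseteq\mathbf F_2^n$ be nonempty, $\ell\ge1$ and $0<\varepsilon\le1/4$. Suppose that a protocol on $n$ pairs, with arbitrary local operations and two-way public communication, outputs an $\ell$-bit key and is $\varepsilon$-secure. If it accepts each $\psi_{(0,\beta)}$, $\beta\in T$, with probability at least $1/2$, then
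$$\ell\le n-\log|T|-\log(1/\varepsilon)+5 .$$

For $S=\{0\}\times T$ and $4\sqrt{|T|2^{-n}}\le\varepsilon\le1/4$, Theorems 1 and 3 determine the optimal key length to within 7 bits. This includes the case $r=0$.

## 2 Quantum information-theoretic objects

### 2.1 Security, and the two-universal hashing protocol with exhaustive decoding

We use the model of [1, 2]. Eve prepares an arbitrary state $\rho_{ABE}$, in which Alice and Bob hold $n$ qubits each. She reads their classical communication but cannot alter it. The public transcript determines whether they abort.

Let $\mathcal I$ be the channel that, on acceptance, replaces both keys by one fresh uniform key, and otherwise does nothing. A protocol is **$\varepsilon$-secure** if, for every input, its output $\tilde\rho$ on the keys, the transcript and $E$ satisfies
$$\tfrac12\|\tilde\rho-\mathcal I(\tilde\rho)\|_1\le\varepsilon .$$

The protocol of [2] draws a uniformly random invertible binary matrix $L$. The first $k$ rows of $L$ and the next $k$ rows of $(L^{-1})^{\mathrm T}$ are the parity check matrices of a CSS code. Each of these two matrices annihilates a given nonzero vector with probability less than $2^{-k}$.

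If Alice and Bob both measure the checks of a CSS code, they learn the syndromes of $\alpha$ and $\beta$. After Bob's correction, the remaining logical bit flips depend only on $\alpha$, and the logical phase flips only on $\beta$ [4, 7].

### 2.2 Random Clifford bases and adaptive parity measurements

Let $U$ be an $n$-qubit Clifford unitary. Up to a phase, $\bar U\otimes U$ maps $\psi_e$ to $\psi_{(\sigma(e),\phi(e))}$, where $(\sigma,\phi)$ is an invertible linear map of $\mathbf F_2^{2n}$. For uniformly random $U$, the image of a fixed $d\ne0$ is uniform among nonzero vectors. Hence
$$\Pr[\text{the first }j\text{ bits of }\sigma(d)\text{ vanish}]=\frac{2^{2n-j}-1}{2^{2n}-1}\le2^{-j}.\tag{1}$$
Such a $U$ can be sampled and implemented in polynomial time [17, 18]. As usual, we allow exact sampling of uniform integers.

**Protocol $\pi_S(n,\ell)$.**

1. A uniformly random Clifford $U$ is announced. Alice applies $\bar U$ and Bob applies $U$.
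2. They measure all qubits in the computational basis, obtaining $x$ and $y$.
3. They announce the first $n-\ell$ bits of $x$ and of $y$. Let $s$ be the sum of the two announcements.
4. Let $\hat e(s)$ be the first element of $S$, in a fixed order, for which $\sigma(\hat e(s))$ begins with $s$. They abort if there is none.
5. Alice outputs the last $\ell$ bits of $x$. Bob outputs the last $\ell$ bits of $y+\sigma(\hat e(s))$.

We also use three standard facts.

*Breeding* [3]. By consuming one perfect EPR pair, Alice and Bob can learn any parity $c\cdot\alpha$ or $c\cdot\beta$ without disturbing $\psi_{(\alpha,\beta)}$. They need only CNOT gates and one $Z$ or $X$ measurement each.

*BCH decoding* [19]. A string of length at most $N$ and weight at most $w$ can be recovered in polynomial time from $O(w\log 2N)$ fixed parities.

*A tail bound.* If $X$ is a sum of independent $[0,1]$-valued variables, then $\mathbf E\,2^X\le e^{\mathbf EX}$, and so
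$$\Pr[X\ge2\mathbf EX+t]\le2^{-t}.\tag{2}$$

## 3 Arguments of main results

### 3.1 Lemma

#### 3.1.1 Description of the level sets

We sort strings into levels of nearly equal probability. While many strings of the true level remain possible, the next parity is nearly uniform. Once the true string dominates, the next parity is nearly certain. The expected length of the gap between these two phases is $O(\log K)$.

#### 3.1.2 Proof

Draw $c_1,c_2,\dots$ independently and uniformly from $\mathbf F_2^K$. Discarding each vector that lies in the span of its predecessors gives a uniform ordered basis, and discarded vectors have $u=0$. We may therefore reindex. For $j\ge0$, let $\mu_j$ be the law of $x$ given $c_1,\dots,c_j$ and their parities, and let $u_j$ refer to $c_{j+1}\cdot x$ under $\mu_j$.

**Step 1: a bound for an arbitrary law $\mu$ of $x$.** On the support of $\mu$ define
$$I(y)=\lceil\log(1/\mu(y))\rceil,\qquad A_i=\{y:I(y)=i\},\qquad J(y)=\log|A_{I(y)}|\le I(y).$$
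Let $d_j(y)$ be the distance from $j$ to the interval $[J(y),I(y)]$. We claim that
$$\mathbf E\,u_j\le12\,\mathbf E\,2^{-d_j(x)/2}.\tag{3}$$

We start from the pointwise inequality
$$u_j\le\sum_{i>j}\Big|\sum_{y\in A_i}\mu_j(y)(-1)^{c_{j+1}\cdot y}\Big|+2\sum_{I(y)\le j}\mu_j(y)\sqrt{1-\mu_j(y)}.\tag{4}$$
If some $y$ with $I(y)\le j$ has $\mu_j(y)>1/2$, then $u_j\le\sqrt\gamma\le\sqrt{1-\mu_j(y)}$, which gives (4). Otherwise the second term is at least $\sum_{I(y)\le j}\mu_j(y)$, and (4) follows from $u_j\le b$.

Consider the first term of (4). The signs $(-1)^{c_{j+1}\cdot y}$ are orthonormal, and masses within a level differ by a factor of at most 2. If $N_{j,i}\ge1$ strings of $A_i$ remain possible, the $i$th summand therefore has conditional mean at most $2\mu_j(A_i)N_{j,i}^{-1/2}$. Since $\mu_j$ is the posterior law of $x$, the first term has mean at most
$$2\,\mathbf E\big[\mathbf 1_{j<I(x)}\,N_{j,I(x)}^{-1/2}\big].$$
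Given $x$, the other strings remain possible pairwise independently, each with probability $2^{-j}$. So $N_{j,I(x)}$ has mean at least $\lambda=2^{J(x)-j}$ and variance at most $\lambda$. For $\lambda\ge1$, Chebyshev's inequality gives
$$\mathbf E\big[N_{j,I(x)}^{-1/2}\,\big|\,x\big]\le4/\lambda+\sqrt{2/\lambda}\le6\lambda^{-1/2}.$$
For $\lambda<1$ we use $N_{j,I(x)}\ge1$.

The second term of (4) has mean $2\,\mathbf E[\mathbf 1_{j\ge I(x)}\sqrt{1-\mu_j(x)}]$. Given $x$, the other possible strings have expected $\mu$-mass at most $2^{-j}$. Thus $\mathbf E[1-\mu_j(x)\mid x]\le2^{I(x)-j}$, and Jensen's inequality completes the proof of (3).

**Step 2: the sum $\sum_ju_j$.** For each $y$,
$$\sum_j2^{-d_j(y)/2}\le I(y)-J(y)+8,\qquad I(y)-J(y)\le1+\log\frac1{\mu(A_{I(y)})}.\tag{5}$$
If there are $D$ nonempty levels, (3) and (5) give $\mathbf E\sum_ju_j\le12(9+\log D)$.

For the product law in the Lemma, and for each of its posteriors, any two nonzero masses have ratio at most $\tau^{-K}$. Hence $D=O(K)$. It follows that, from any stopping time, the conditional mean of the remaining sum is at most some fixed $g=O(\log K)$.

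By Markov's inequality the remaining sum exceeds $2g$ with probability at most $1/2$. Each term is at most 1, so restarting $i$ times gives $\Pr[\sum_ju_j>(2g+1)i]\le2^{-i}$. Therefore $\sum_ju_j=O(\log^2K)$ except with probability $K^{-5}$.

**Step 3: the window.** Let $H$ be the entropy of $x$ and $W=\sqrt K\log K$. By Hoeffding's inequality and the second bound in (5), except with probability $K^{-\omega(1)}$,
$$|\log(1/\mu(x))-H|\le W/2\qquad\text{and}\qquad I(x)-J(x)\le W/4 .$$
For such $x$ we have $d_j(x)\ge|j-H|-3W/4$. For every $x$, the first sum in (5) is $O(K)$. So (3) gives
$$\mathbf E\sum_{|j-H|>W}u_j=K^{-\omega(1)}.$$
Except with probability $K^{-5}$, every $u_j$ outside the window $|j-H|\le W$ is then at most $K^{-4}$. At most $K$ terms are nonzero and $\eta>1/4$, so these terms contribute at most 1 to $\sum_ju_j^\eta$.

By Hölder's inequality, the terms inside the window contribute at most
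$$(2W+1)^{1-\eta}\Big(\sum_ju_j\Big)^\eta=O\big(K^{(1-\eta)/2}\log^2K\big).\qquad\square$$

### 3.2 Proposition 1

#### 3.2.1 Description of the recursion

Querying a nearly uniform bit wastes almost nothing, and nearly certain bits can be recovered together by a BCH code. We measure the difficulty of a set of bits by a size $V$. Linear maps on small groups of bits then reduce the problem to subproblems, and we show that $\sum V^\theta$ halves at each level for a suitable $\theta$ close to $1/4$.

#### 3.2.2 Proof

Choose rationals $\theta\in(1/4,1/2)$ and $a\in(1,2)$ with
$$(2+a)\theta>1,\qquad(\theta-\tfrac14)+(1-\tfrac a2)<\xi.\tag{6}$$
The *size* of a bit is $v=u^a\le1$. Constants $M\ge2$, $\tau<1/4$, $K$ and $C_0$ will be chosen in this order. Put $V_0=C_0t$.

**Step 1: batches.** A *batch* is a list of parities of $x$ that are independent, with known probabilities, given everything learned so far. Its size $V$ is the sum of the sizes of its bits. The algorithm is a recursive call that determines all bits of a batch. The first batch is $x$ itself.

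A batch with $V\le V_0$ is a *leaf*. This test may be approximate: we need only that leaves have $V\le2V_0$ and that other batches have $V>V_0$.

In a leaf, the bits with $\gamma\ge1/4$ are queried *directly*. They satisfy $\sum b^2\le2V_0$. The other bits satisfy $\sum\gamma\le2V_0$. By (2), except with probability $2^{-t}$, at most $4V_0+t$ of them differ from their likelier values. BCH decoding then recovers them with $O(t\log2N)$ queries.

Any other batch is split into disjoint *groups* and $O(1)$ leftover bits. The leftover bits form a leaf. Each group receives an invertible linear map and *presents* the outputs of this map one at a time. A *round* collects at most one presented bit from each group and determines the collected bits by a recursive call. The groups concerned then present their next bits. When all rounds are over, the maps are inverted.

We analyze the ideal run, in which every leaf returns the true values. The real run agrees with it until a BCH decoder fails.

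By induction, a completed call learns exactly the values of its batch. During a call, the new information is therefore an initial segment of the outputs of each group, together with the leftover bits. The groups remain conditionally independent, so each round is again a batch.

**Step 2: the contraction claim.** Suppose that a call has size $V>V_0$. We will arrange that it makes $O(1)$ subcalls and that, except with conditional probability $O(2^{-t})$, their sizes $V'$ satisfy
$$\sum V'^{\,\theta}\le V^\theta/2.\tag{7}$$
Call a bit *nearly uniform* if $b\le\tau$, *nearly certain* if $\gamma\le\tau$, and *moderate* otherwise. The three types are grouped separately and use separate rounds. It suffices that each type contributes at most $V^\theta/8+O(t^\theta)$. A large $C_0$ then absorbs the $O(t^\theta)$ terms and the leftover leaf.

**Step 3: the two extreme types.** Sort the bits of one such type by decreasing size, and cut the list into groups of $M$. The first group and any incomplete group become leftovers. Let $v_*$ denote the largest size in a group. It is at most the mean size in the preceding group, so
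$$\sum_{\text{groups}}v_*\le V/M.\tag{8}$$
There are $M$ rounds, and the $j$th takes the $j$th output of every group.

*Nearly uniform groups* $z_1,\dots,z_M$ present $z_1+z_2,\dots,z_1+z_M$ and finally $z_1$. Let $b_i$ be the signed biases and $b_*=\max|b_i|$, so $v_*=b_*^a$. The law of the group is
$$2^{-M}\big(1+f(z)+O_M(b_*^2)\big),\qquad f(z)=\sum_ib_i(-1)^{z_i}.$$
Complementing $z$ preserves the first $M-1$ outputs and negates $f$. These outputs therefore have conditional bias $O_M(b_*^2)$, and size $O_M(\tau^a)v_*$.

The last output has conditional bias $|f(z)|+O_M(b_*^2)$. For small $\tau$ its mean square is at most $2Mb_*^2$. By Jensen's inequality its expected size is at most $2M^{a/2}v_*$.

*Nearly certain groups* are first relabelled so that $0$ is the likelier value of each bit. They present $z_1+\dots+z_M$ and then $z_1,\dots,z_{M-1}$. Let $\gamma_*$ be the largest $\gamma$ in the group, so $v_*=\gamma_*^{a/2}$. The first output has size at most $M^{a/2}v_*$.

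With probability at least $1-M\gamma_*$ the group is zero. In that case, once the first output is known, the conditional probability of a nonzero group is at most $(M\gamma_*)^2$, provided $M\tau\le1/2$. Each later output thus has expected size at most
$$(M\gamma_*)^a+M\gamma_*\le2M\tau^{1-a/2}v_* .$$

For both types, (8) now shows that one round has expected size at most $2M^{a/2-1}V$. Each other round has expected size at most $\kappa V$, where $\kappa\to0$ as $\tau\to0$ with $M$ fixed.

The size of a round is a sum of independent terms in $[0,1]$. By (2), except with probability $M2^{-t}$, the type contributes at most
$$2\big[(2M^{a/2-1})^\theta+M\kappa^\theta\big]V^\theta+Mt^\theta .$$
Since $a<2$, we can choose $M$ and then $\tau$ so that the coefficient of $V^\theta$ is at most $1/8$.

**Step 4: the moderate type.** Cut these bits into groups of $K$, and let an incomplete group be leftover. Moderate bits have $v\ge\tau^2$, so the number of groups is $Q\le V/(\tau^2K)$. Each group presents its parities along its own uniformly random ordered basis.

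Let $L=\lceil\log K\rceil$. The *rank* of a presented bit is the largest $s\in\{0,\dots,L\}$ with $v^\theta\le2^{-s}$. A clock runs through the multiples of $2^{-L}$ in $(0,K]$. At time $\nu$, for each $s\le L$ such that $\nu$ is a multiple of $2^{-s}$, one round collects the presented bits of rank $s$.

A bit of rank $s$ waits at most $2^{-s}$ time units. A group whose successive ranks are $s_1,\dots,s_K$ therefore finishes by time
$$T=\sum_j2^{-s_j}\le\min\Big(K,\;1+2\sum_ju_j^{a\theta}\Big).$$
The values of $T$ for different groups are independent. By the Lemma with $\eta=a\theta$, each is at most some $T_0=O(K^{(1-a\theta)/2}\log^2K)$, except with probability $K^{-4}$.

Let $Q_i$ count the groups with $T>i$. The time interval $(i,i+1]$ contains $2^s$ rounds of rank $s$, and each has $V'^{\,\theta}\le2^{-s}Q_i^\theta$. The moderate type thus contributes at most $(L+1)\sum_{i<K}Q_i^\theta$. Since $4\theta>1$,
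$$\sum_{i<K}(\mathbf EQ_i)^\theta\le Q^\theta\big(T_0+1+K^{1-4\theta}\big)\le Q^\theta(T_0+2).$$
Apply (2) to each $Q_i$. Except with probability $K2^{-t}$, the contribution is at most
$$2(L+1)(T_0+2)(\tau^2K)^{-\theta}\,V^\theta+(L+1)Kt^\theta .$$
The power of $K$ in the first coefficient is $(1-a\theta)/2-\theta$, which is negative by (6). For large $K$ that coefficient is at most $1/8$. This proves (7).

**Step 5: the number of queries.** A round contains at most half as many bits as its parent, and the calls at any one depth contain at most $N$ bits in total. So there are $O(N\log2N)$ nonempty calls. Except with probability $O(N^22^{-t})$, every BCH decoder succeeds and (7) holds at every non-leaf call.

The first batch has size $V\le N\delta^{a/2}\le(1+N\delta)N^{1-a/2}$. By (7), there are at most $2V^\theta$ non-leaf calls, and hence $\Lambda=O(1+V^\theta)$ leaves.

Fix the algorithm's coins. For a bit $i$ in a leaf, let $p_i$ be the conditional probability of the value it takes. The leaf bits determine $x$, so the product of all the $p_i$ is $P_\delta(x)$.

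The conditional mean of $2p_i$ is $1+b_i^2$. The product of $2p_i/(1+b_i^2)$ over directly queried bits therefore has mean 1. Except with probability $2^{-t}$ it is at most $2^t$. In that case the number of direct queries is
$$\sum_{\text{direct}}\Big(\log\frac1{p_i}+\log2p_i\Big)\le\log\frac1{P_\delta(x)}+t+4V_0\Lambda .$$
The BCH queries add $O(\Lambda t\log2N)$. By (6), the total excess over $\log(1/P_\delta(x))$ is $O(t(1+N\delta)^{1/4}N^\xi)$.

**Step 6: running time.** Groups have constant size, so their conditional probabilities are found by enumeration. If a BCH decoder fails, it returns arbitrary values. The presented parities are linearly independent, so every run is the ideal run for some string.

Every probability computed is thus a ratio of two $P_\delta$-measures of affine subspaces. It is a rational of polynomial length, and we compute it exactly. The bound on the number of calls holds in every run. $\square$

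### 3.3 Proposition 2

#### 3.3.1 Description of the pool of EPR pairs

Breeding answers the queries of Proposition 1, but each answer consumes a perfect pair. We create a small pool of such pairs and let it grow geometrically, since each corrected block pays for the next. Each block also supplies the error estimate for its successor.

#### 3.3.2 Proof

Write $2h(\delta_0)=1-2\rho$. For large constants $C_1$ and then $C_2$, set
$$t=\lceil n^{\xi/10}\rceil,\quad\Gamma=C_1t(r+t)^{1/4}n^{\xi/2},\quad n_1=\lceil C_2\Gamma\rceil,\quad n_{i+1}=\lfloor(1+\rho)n_i\rfloor .$$

**The procedure.**

1. Alice and Bob apply the same random Pauli operator and the same random permutation to their qubits.
2. They convert $O(n_1t^3)$ pairs into a pool of $n_1$ pairs, as described below.
3. They measure and compare $n_1$ pairs in the $Z$ basis and $n_1$ other pairs in the $X$ basis. These samples precede block 1 for $\alpha$ and $\beta$ respectively.
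4. They cut the remaining pairs into $O(\log n)$ blocks of lengths $n_1,n_2,\dots$, truncating the last. For block $i$, suppose that the preceding block or sample had length $N'$ and showed $w$ bit flips. They put $\delta_i=\min(1/2,(w+t)/N')$ and learn the block's bit flips by Proposition 1, with exponent $\xi/2$. They learn its phase flips in the same way. Bob corrects the block, which joins the pool.
5. They output $m$ pairs from the pool. They abort if the pool is ever too small.

**Reduction to independent errors.** The Pauli operator in step 1 makes the input a mixture of Bell states. So we may fix $(\alpha,\beta)\in B\times B$.

Consider the run in which the pool is perfect and all earlier blocks have been decoded correctly. Its treatment of bit flips depends only on $\alpha$ and public coins, and likewise for $\beta$. We bound the bad events for $\alpha$. Those for $\beta$ are identical, and a union bound combines the two without any independence assumption.

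Let $p=|\alpha|/n\le\delta_0$. The permuted $\alpha$ has the law $P_p$ conditioned on weight $pn$, an event of probability at least $1/(n+1)$. It suffices to show that the bad events have probability $\mathrm{poly}(n)2^{-t}$ under $P_p$.

**The initial pool.** Fix $\delta'\in(\delta_0,1/2)$ with $2h(\delta')<1$. Apply independent copies of the random CSS code of Section 2.1, with $k_0$ checks of each kind, to groups of $n_0=2k_0+1$ pairs. Minimum-weight decoding leaves a logical bit flip with probability at most
$$\Pr[\mathrm{Bin}(n_0,\delta_0)>\delta'n_0]+2^{n_0h(\delta')-k_0}.$$
This is at most $1/42$ for a large constant $k_0$.

Next apply $\lceil\log t\rceil$ levels of the seven-qubit Steane code [20]. Each level maps an error probability $q$ to at most $21q^2$. Each resulting pair costs $O(t^3)$ input pairs and has a bit flip with probability at most $2^{-t}$.

**One block.** By Bernstein's inequality, $|w-pN'|=O(\sqrt{pN't}+t)$ except with probability $2^{-t}$. In that case $pN'=O(w+t)$ and $\delta_i=(w+t)/N'$, since $t=o(N')$. Consequently
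$$\chi^2:=\frac{(p-\delta_i)^2}{\delta_i(1-\delta_i)}=O(t/N').$$
Let $z$ be the bit flips of the block, of length $N\le2N'$, and let $R=P_p(z)/P_{\delta_i}(z)$. For some constant $c$,
$$\mathbf E_{\delta_i}R^2=\mathbf E_pR=(1+\chi^2)^N\le2^{ct}.$$
We run Proposition 1 with parameter $\lceil c+2\rceil t$. By Cauchy–Schwarz, its conclusion fails under $P_p$ with probability $O(n2^{-t})$. By Markov's inequality, $\log R\le(c+1)t$ except with probability $2^{-t}$.

When $|\alpha|\le r$ we also have $N\delta_i\le2(r+t)$. Outside the bad events, $z$ is therefore learned with at most
$$\log(1/P_p(z))+\Gamma\tag{9}$$
queries.

Finally, $\log(1/P_p(z))$ is a sum of independent terms in $[0,\log n]$, because $p=0$ or $p\ge1/n$. By Hoeffding's inequality, it is at most $n_ih(\delta_0)+\sqrt{n_it}\log n$ except with probability $2^{-t}$.

**The pool suffices.** Assume that no bad event occurs for $\alpha$ or $\beta$. For large $C_2$ and $n$, block $i$ consumes at most $2h(\delta_0)n_i+\rho n_i=(1-\rho)n_i$ pairs. A complete block returns $n_i$ pairs. By induction, the pool holds at least $n_i$ perfect pairs before block $i$, so the real run agrees with the run analyzed above.

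Sum (9) over the blocks. The logarithms add up to at most $\log(1/P_p(\alpha))=nh(p)\le nh(r/n)$, and the same bound holds for $\beta$. The final pool therefore holds at least
$$n-2nh(r/n)-O(n_1t^3+\Gamma\log n)$$
pairs. The last term is $O((r+1)^{1/4}n^{0.925\xi})$, which is at most $G$ for large $n$. The total failure probability is $\mathrm{poly}(n)2^{-t}\le2^{-n^{\xi/11}}$. $\square$

### 3.4 Theorem 1

#### 3.4.1 Description of the two kinds of undetected error

An undetected error that makes the keys differ changes a classical outcome, so it costs only its probability. An undetected error that leaves the keys equal can interfere with the correct term, and it costs the square root of its probability. In a random Clifford basis, the second kind must satisfy $n$ linear conditions, where the first satisfies only $n-\ell$.

#### 3.4.2 Proof

Giving Eve a purification cannot decrease the trace distance. So take the input to be $\sum_e|\psi_e\rangle|\zeta_e\rangle_E$, with $\sum_e\|\zeta_e\|^2=1$.

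Fix $U$. For the outcomes $x$ and $y=x+z$, Eve's unnormalized vector is
$$2^{-n/2}\sum_{e:\,\sigma(e)=z}\omega_e(-1)^{\phi(e)\cdot x}\zeta_e,\tag{10}$$
where the $\omega_e$ are phases. The map $\phi$ is injective on each fibre of $\sigma$. By orthogonality of characters, the squared norms of any partial sum of (10), summed over $x$, equal the total weight $\sum\|\zeta_e\|^2$ of its terms.

Consider the errors $e$ that lead to acceptance with $\hat e\ne e$. Let $p_1$ be the weight of those with $\sigma(e)\ne\sigma(\hat e)$, and $p_2$ the weight of those with $\sigma(e)=\sigma(\hat e)$. By (1) and a union bound over $S\setminus\{e\}$,
$$\mathbf E_U(p_1+p_2)\le|S|2^{\ell-n},\qquad\mathbf E_U\,p_2\le|S|2^{-n}.\tag{11}$$

Split the accepted part of the output as $\rho_{\ne}+\rho_=$, according to whether $z=\sigma(\hat e(s))$. The operator $\rho_{\ne}$ has trace $p_1$. It contributes at most $p_1$ to the distance from the ideal state.

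In $\rho_=$ the two keys agree. Write (10) as $g_{x,s}+f_{x,s}$, where $g_{x,s}$ is the term with $e=\hat e(s)$. Then
$$\sum_{x,s}\|g_{x,s}\|^2\le1,\qquad\sum_{x,s}\|f_{x,s}\|^2=p_2 .$$
Let $\rho_0$ be obtained from $\rho_=$ by deleting every $f_{x,s}$. The operator $|g_{x,s}\rangle\langle g_{x,s}|$ does not depend on $x$, so $\mathcal I(\rho_0)=\rho_0$. By Cauchy–Schwarz,
$$\tfrac12\|\rho_=-\rho_0\|_1\le\sum_{x,s}\Big(\|g_{x,s}\|\|f_{x,s}\|+\tfrac12\|f_{x,s}\|^2\Big)\le\sqrt{p_2}+\tfrac12p_2 .$$
Since $\mathcal I$ is contractive, $\rho_=$ contributes at most twice this amount.

The distance for fixed $U$ is thus at most $p_1+p_2+2\sqrt{p_2}$. Averaging with (11) and Jensen's inequality gives the stated security level.

If $e\in S$, then $e$ itself is a candidate in step 4, so the protocol accepts. For $S=B\times B$ and $\ell=n-2k$, use $|S|\le2^{2nh(r/n)}$ and $K_0/2>\Delta$. $\square$

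### 3.5 Theorem 2

#### 3.5.1 Proof

Run the procedure of Proposition 2. If it does not abort, run $\pi_{\{0\}}(m,\ell)$ on its output. The second stage only compares two strings, so the whole protocol takes polynomial time.

For an arbitrary input, condition on the transcript of the first stage and give Eve all discarded systems. The $m$ pairs are then in some state jointly with Eve. Theorem 1 bounds the distance by $2^{\ell-m}+2^{1-m/2}$, and averaging over transcripts preserves this bound. Security therefore does not depend on the success of the decoder.

The second stage always accepts perfect pairs, so Proposition 2 bounds the abort probability.

For $\ell=n-2k$, substitute $m\ge K_0-G$. If $\Delta\ge G$, then $K_0/2>\Delta$ shows that the resulting bound is at most $3\cdot2^{-\Delta/2}<2^{-\Delta/2+5/2}$. $\square$

### 3.6 Theorem 3

#### 3.6.1 Description of the attack

Eve keeps a copy of the computational basis value. This input yields no key, so a secure protocol must almost always reject it. Yet Eve can project it, with probability $|T|2^{-n}$, onto an input that the protocol must often accept.

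#### 3.6.2 Proof

Put $d=2^n$ and $D=2^\ell$. Let $F(A,A')=\|\sqrt A\sqrt{A'}\|_1$. For positive operators with common trace $q$ and trace distance at most $\varepsilon$, the Powers–Størmer inequality [21] gives $F\ge q-\varepsilon$.

Let $H$ be the Hadamard gate, and consider the input
$$|\Psi\rangle=d^{-1/2}\sum_z|z,z,z\rangle=d^{-1/2}\sum_\beta|\psi_{(0,\beta)}\rangle\otimes H^{\otimes n}|\beta\rangle .$$
An accepting transcript $c$ with keys $w,w'$ corresponds to a product measurement operator $M_{c,w}\otimes N_{c,w'}$. Let $R_{c,w,w'}$ be Eve's unnormalized state for this outcome. Its diagonal entries are $\langle z|M_{c,w}|z\rangle\langle z|N_{c,w'}|z\rangle/d$. Let $q=\sum\operatorname{Tr}R_{c,w,w'}$ be the acceptance probability.

Take any positive operators $\Omega_c$ on $E$. Measuring $E$ in the computational basis cannot decrease $F$. Cauchy–Schwarz over $w$, and then over $(c,z)$, gives
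$$\begin{aligned}\sum_{c,w}F(R_{c,w,w},\Omega_c/D)&\le\sum_{c,z,w}\sqrt{\frac{\langle z|M_{c,w}|z\rangle\langle z|N_{c,w}|z\rangle\langle z|\Omega_c|z\rangle}{dD}}\\&\le\sqrt{\frac qD\sum_c\operatorname{Tr}\Omega_c}.\end{aligned}\tag{12}$$

First take $\Omega_c=\sum_{w,w'}R_{c,w,w'}$. The left side of (12) is the fidelity between the accepted parts of the real and ideal outputs. So $q-\varepsilon\le q/\sqrt D$, and $D\ge2$ gives $q\le4\varepsilon$.

Next let $\Pi$ project $E$ onto the span of $\{H^{\otimes n}|\beta\rangle:\beta\in T\}$, and put $\lambda=|T|/d$. On the input $\lambda^{-1/2}\Pi|\Psi\rangle$, the protocol accepts with some probability $q'\ge1/2$. Eve's states are now $R'_{c,w,w'}=\Pi R_{c,w,w'}\Pi/\lambda$.

Take $\Omega_c=\sum_{w,w'}R'_{c,w,w'}$. These operators are supported in $\Pi$, so
$$F(R_{c,w,w},\Omega_c/D)=\sqrt\lambda\,F(R'_{c,w,w},\Omega_c/D).$$
Security on this input and (12) give $\sqrt\lambda\,(q'-\varepsilon)\le\sqrt{qq'/D}$. Since $q'-\varepsilon\ge q'/2$, we obtain
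$$\lambda D\le4q/q'\le32\varepsilon .$$
Taking logarithms proves the theorem. $\square$

## 4 Conclusion

The security level of two-universal QKD hashing can be improved from order $2^{-\Delta/2}$ to $2^{-2\Delta}+2^{1-K_0/2}$, with the same key length and the same tolerated errors. The resulting cost of $\log(1/\varepsilon)$ key bits is optimal in the sense of Theorem 3. The same cost is attainable in polynomial time, with a further loss of $(r+1)^{1/4}n^\xi$ bits.

These results have limits.

- Theorem 1 uses general Clifford circuits, where [2] needs only CSS measurements.
- Theorem 2 is asymptotic, has large constants, and uses polynomially many rounds of communication. It improves on the security bound of [2] only once $\Delta$ is of order $G$.
- The checks in Theorem 2 are adaptive. Ostrev's question in its literal form, about a fixed two-universal distribution of CSS codes with efficient decoding, remains open.
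- We have kept the leading term $n-2nh(r/n)$. At a fixed error rate, two-way methods are known to exceed it [14, 15, 16].

It would be natural to combine those methods with the present ones, and to decide whether the exponent $1/4$ in Proposition 1 can be lowered.
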